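\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\PP{{\mathbb P}}
\newcommand\cL{{\mathcal L}}
\renewcommand{\setminus}{\smallsetminus}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Lipschitz geometry and embedded topological type]
{A short proof that Lipschitz geometry does not determine embedded topological type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neumann and Pichon showed that two normal hypersurface germs in $(\C^3,0)$ can have the same outer Lipschitz geometry and different embedded topological types. We give a short, self-contained proof with explicit equations. The bilipschitz map is the restriction of a homogeneous diffeomorphism between two open cones, so the inner Lipschitz classification of surfaces is not needed. The embedded types are told apart by a Gysin sequence on the blow-up of the origin.
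\end{abstract}

\maketitle

\section{Introduction}

Two analytic germs $(X_1,0)$ and $(X_2,0)$ in $(\C^n,0)$ have the same \emph{outer Lipschitz geometry} if some homeomorphism between them is bilipschitz for the Euclidean distance of $\C^n$. They have the same \emph{embedded topological type} if some homeomorphism of $(\C^n,0)$ carries one to the other.

For plane curves the two relations coincide (Pham and Teissier \cite{PT}; see also \cite{F}). Neumann and Pichon \cite[Theorem 1.1]{NP} discovered that for surfaces the first does not imply the second. Our purpose is to give a simpler proof of their theorem, in the following explicit form. Put $\omega=e^{2\pi i/3}$ and
\begin{align*}
f_1&=(x^2+y^2+z^2)^3+x^2y^2z^2,\\
f_2&=(x^2+y^2+z^2)^3-(x^2+y^2)^3+(x^2+\omega y^2)^3.
\end{align*}

\begin{theorem}\label{th:main}
The hypersurface germs $X_i=\{f_i=(x-y)^7\}$, $i=1,2$, in $(\C^3,0)$ are normal. Their outer Lipschitz geometries agree and their embedded topological types differ.
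\end{theorem}

As in \cite{NP}, the germs are superisolated singularities in the sense of Luengo \cite{Lu}, and their tangent cones are Zariski's two kinds of sextics with six cusps \cite{Z1,Z2}. What changes is the proof.

The work in \cite{NP} lies in the Lipschitz equivalence. The inner geometry of a superisolated singularity is first computed from polar curves, using carrousel decompositions and the classification of \cite{BNP}. Outer distances near the exceptional lines are then controlled by an auxiliary equivalence relation on curve germs, and the local maps are extended by comparing relative Chern classes. This gives a criterion for general superisolated singularities, which we neither use nor reprove.

We construct the map on an open cone in $\C^3$ instead of on the surface. After a linear change of coordinates the equations read $f_i=z^7$. A diffeomorphism between neighborhoods of the two sextics which matches the functions $f_i/z^6$ lifts to a homogeneous map preserving $z$ and carrying $f_1$ to $f_2$. The lift therefore sends $X_1$ to $X_2$, and it is Lipschitz because its derivative is homogeneous of degree zero. Radial extension is a familiar way to compare cones (see, e.g., \cite{BFSV}). The point here is that it also applies to these surfaces, which are not metrically conical.

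Sections \ref{sec:proof} and \ref{sec:outer} contain this argument. For the topological distinction, \cite{NP} quotes Artal's theorem on the Jordan form of the monodromy \cite[Th\'eor\`eme 1.6]{A}, together with the results of Zariski and Libgober \cite{Li} on the sextics. Sections \ref{sec:topology} and \ref{sec:sextics} give short direct proofs of what is needed from these works, so that only textbook results are quoted.

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

We reduce the theorem to two propositions and a lemma, which are proved in the next three sections.

\begin{definition}\label{def}
A sextic $C=\{f=0\}\subset\PP^2$ is \emph{six-cuspidal} if it has exactly six singular points, each with equation $v^2+w^3=0$ in suitable holomorphic coordinates. A \emph{germ over $C$} is a germ $X=\{f=\ell^7\}\subset(\C^3,0)$, where $\ell$ is a linear form whose zero line meets $C$ in six distinct points.
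\end{definition}

Such a curve has one branch at each point, so it is irreducible and homeomorphic to its normalization, which has genus $10-6=4$. Hence its complement $U=\PP^2\setminus C$ has Euler characteristic $3-(-6)=9$, and $H_1(U,\Z)=\Z/6$ is generated by a meridian. Let $L$ be the complex rank one local system on $U$ with monodromy $\zeta=e^{2\pi i/6}$ around $C$, and set
$$h(C)=\dim H^1(U,L).$$

At a singular point of $X$ we have $df=7\ell^6d\ell$, so $6f=7\ell^7$ by Euler's identity. Thus $f=\ell=0$ and $df=0$ there. As the line $\ell=0$ avoids the cusps, the point is the origin. So $X$ is a surface in $\C^3$ with an isolated singularity, and is therefore normal.

\begin{proposition}\label{prop:outer}
Any two germs over six-cuspidal sextics have the same outer Lipschitz geometry.
\end{proposition}

\begin{proposition}\label{prop:top}
Let $X_1$ and $X_2$ be germs over six-cuspidal sextics $C_1$ and $C_2$. If $h(C_1)>0$ and $h(C_2)=0$, their embedded topological types differ.
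\end{proposition}

\begin{lemma}\label{le:sextics}
For the polynomials of Theorem \ref{th:main}, the curves $C_i=\{f_i=0\}$ are six-cuspidal and each meets the line $x=y$ in six distinct points. Moreover $h(C_1)>0$ and $h(C_2)=0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Lemma \ref{le:sextics}, $X_i$ is a germ over $C_i$, hence normal, and both propositions apply to the pair $X_1,X_2$.
\end{proof}

\section{The outer geometry of the singularities}\label{sec:outer}

Let $X_i=\{f_i=\ell_i^7\}$ be a germ over a six-cuspidal sextic $C_i$, for $i=1,2$. Linear changes of coordinates are bilipschitz, so in this section we may assume that $\ell_i=z$ and $[0:1:0]\notin C_i$. We identify $\{z\ne0\}\subset\PP^2$ with $\C^2$ and consider on it the polynomials $P_i=f_i/z^6$.

\begin{lemma}\label{le:nbhd}
There is a diffeomorphism $\phi\colon N_1\to N_2$ between open neighborhoods of $C_1$ and $C_2$ in $\PP^2$ such that:
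\begin{enumerate}
\item[(a)] $\phi$ maps $N_1\cap\C^2$ onto $N_2\cap\C^2$, and $P_2\circ\phi=P_1$ there;
\item[(b)] $x\neq0$ on $N_i\setminus\C^2$, and $(z/x)\circ\phi=z/x$ near $N_1\setminus\C^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S_i\subset C_i$ consist of the six cusps and the six points at infinity, and put $C_i^\circ=C_i\setminus S_i$. At a cusp, $P_i$ is a unit times $v^2+w^3$. Absorbing roots of the unit into $v$ and $w$, we get coordinates in which $P_i=v^2+w^3$. At a point at infinity, $v=f_i/x^6$ and $w=z/x$ are coordinates, and $P_i=v/w^6$. Matching these charts gives a biholomorphism $\phi_0\colon W_1\to W_2$ between neighborhoods of $S_1$ and $S_2$ which satisfies (a) and (b).

The normalizations of $C_1$ and $C_2$ have the same genus, and $\phi_0$ identifies twelve disjoint discs in one with twelve in the other, preserving orientation. Any two orientation-preserving embeddings of a finite disjoint union of closed discs in a connected oriented surface are ambient isotopic \cite[Ch.~8]{H}. So, after shrinking the $W_i$, the restriction of $\phi_0$ to $C_1\cap W_1$ extends to a homeomorphism $\gamma\colon C_1\to C_2$ which maps $C_1^\circ$ diffeomorphically onto $C_2^\circ$.

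Shrinking the $W_i$ again, choose Riemannian metrics on the two copies of $\PP^2$ for which $\phi_0$ is an isometry. Let $r_i$ be the projection along normal geodesics of a tubular neighborhood of $C_i^\circ$ in $\C^2$. Since $dP_i\ne0$ on $C_i^\circ$, the map $(r_i,P_i)$ is a diffeomorphism from a neighborhood of $C_i^\circ$ onto a neighborhood of $C_i^\circ\times\{0\}$ in $C_i^\circ\times\C$. Therefore
$$\phi_1=(r_2,P_2)^{-1}\circ(\gamma\circ r_1,P_1)$$
is a local diffeomorphism from an open neighborhood $T\subset\C^2$ of $C_1^\circ$ into $\C^2$. It equals $\gamma$ on $C_1^\circ$ and satisfies $P_2\circ\phi_1=P_1$.

As $\phi_0$ is an isometry, $r_2\circ\phi_0=\gamma\circ r_1$ near $C_1^\circ\cap W_1$. Also $P_2\circ\phi_0=P_1$, so $\phi_0=\phi_1$ on an open set $O$ containing $C_1^\circ\cap W_1$. Take a compact neighborhood $K\subset W_1$ of $S_1$, and glue $\phi_0$ on $O\cup\operatorname{int}K$ to $\phi_1$ on $O\cup(T\setminus K)$. The result is a local diffeomorphism which extends $\gamma$. Being injective on the compact set $C_1$, it is injective on an open neighborhood $N_1$ of $C_1$. Its restriction to $N_1$ is the required $\phi$.
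\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:outer}]
Let $\widehat N_i\subset\C^3\setminus\{0\}$ be the open cone over $N_i$. For $a=(x,y,z)\in\widehat N_1$ with $z\ne0$, set
$$\Phi(a)=z\cdot\bigl(\phi(x/z,y/z),1\bigr).$$
This is the point of the line $\phi([a])$ with the same $z$-coordinate as $a$. Near the plane $z=0$ it is, by (b), also the point of that line with the same $x$-coordinate as $a$. The second description extends $\Phi$ smoothly across $z=0$. The same construction applied to $\phi^{-1}$ gives an inverse, so $\Phi\colon\widehat N_1\to\widehat N_2$ is a diffeomorphism. By (a) and continuity,
$$\Phi(ta)=t\,\Phi(a)\quad(t\in\C^*),\qquad z\circ\Phi=z,\qquad f_2\circ\Phi=f_1 .$$
In particular $\Phi$ maps $X_1\cap\widehat N_1$ onto $X_2\cap\widehat N_2$.

Choose a smooth function $\rho$ on $\PP^2$ with support in $N_1$ and equal to $1$ near $C_1$. The map $a\mapsto\rho([a])\Phi(a)$, extended by zero to $\C^3$, is continuous, homogeneous of degree one, and smooth off the origin. Its derivative is homogeneous of degree zero, hence bounded, so this map is Lipschitz on $\C^3$.

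For $a\in X_1\setminus\{0\}$ we have $|f_1(a/\|a\|)|=|z|^7/\|a\|^6\le\|a\|$. Thus $[a]$ approaches $C_1$ as $a\to0$ in $X_1$, and $\rho([a])=1$ when $a$ is small. So $\Phi$, with $\Phi(0)=0$, restricts to a Lipschitz germ $(X_1,0)\to(X_2,0)$. By symmetry its inverse is Lipschitz too.
\end{proof}

\section{The embedded topology of the singularities}\label{sec:topology}

Proposition \ref{prop:top} is a special case of Artal's theorem \cite{A}. The proof below needs only one blow-up. The extension by zero of a rank one local system plays a similar role in the work of Garc\'ia L\'opez and N\'emethi on monodromy at infinity \cite{GN}.

\begin{proof}[Proof of Proposition \ref{prop:top}]
Let $X$ be a germ over $C$, with equation $F=f-\ell^7=0$. Let $\cL$ be the rank one local system on $\C^3\setminus X$ spanned by the branches of $F^{1/6}$, and define
$$b(X)=\dim\,\varinjlim_B H^2(B\setminus X,\cL),$$
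where $B$ runs over the open neighborhoods of $0$.

This number depends only on the embedded topological type. Indeed, the link of the normal germ $X$ is connected. By the local conical structure and Alexander duality, $H^1(B\setminus X,\Z)\cong\Z$ for all small balls $B$, and the winding number of $F$ is a generator. An ambient homeomorphism between two such germs thus preserves the winding number up to sign. Near $0$ it therefore pulls one local system back to the other or to its complex conjugate, and conjugation does not change dimensions of cohomology. It is now enough to prove that
\begin{equation}\label{eq:bound}
9+h(C)\;\le\; b(X)\;\le\; 9+2h(C),
\end{equation}
since this gives $b(X_1)>9=b(X_2)$.

Let $e\colon Y\to\C^3$ be the blow-up of $0$, with exceptional divisor $E=\PP^2$. Its charts are $(t,u)\mapsto tu$, with $u$ in one of the planes $x=1$, $y=1$, $z=1$. In such a chart
$$F\circ e=t^6G,\qquad G=f(u)-t\,\ell(u)^7.$$
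The strict transform $X^*=\{G=0\}$ meets $E$ in $C$. It is smooth, because along $C$ the form $dG=df-\ell^7dt$ does not vanish. Since $F^{1/6}=t\,G^{1/6}$, the system $\cL$ extends to $Y\setminus X^*$. The extension has monodromy $\zeta$ around $X^*$ and restricts to $L$ on $U=E\setminus X^*$.

Put $B^*=e^{-1}(B)$. Then $U$ is a closed smooth complex hypersurface of $B^*\setminus X^*$ with complement $B\setminus X$. As $H^0(U,L)=0$, the Gysin sequence reads
\begin{equation}\label{eq:gysin}
0\to H^2(B^*\setminus X^*,\cL)\to H^2(B\setminus X,\cL)\to H^1(U,L).
\end{equation}

Let $j\colon Y\setminus X^*\to Y$ be the inclusion. Near any point of $X^*$ the complement of $X^*$ has the homotopy type of a circle with monodromy $\zeta\ne1$, so its cohomology with coefficients in $\cL$ vanishes. Hence $Rj_*\cL=j_!\cL$. The sheaf cohomology of a compact subset of a manifold is the direct limit of that of its neighborhoods \cite[II.4.11]{G}. The sets $B^*$ form a basis of neighborhoods of $E$, so
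$$\varinjlim_B H^2(B^*\setminus X^*,\cL)=\varinjlim_B H^2(B^*,j_!\cL)=H^2(E,j_!\cL|_E)=H^2_c(U,L).$$
The dual of $L$ is its conjugate, so Poincar\'e duality gives $\dim H^2_c(U,L)=\dim H^2(U,L)$. The affine surface $U$ has no cohomology above degree two, so this dimension is $\chi(U)+h(C)=9+h(C)$. Passing to the limit in \eqref{eq:gysin} yields \eqref{eq:bound}.
\end{proof}

\section{The two sextics}\label{sec:sextics}

The construction of Zariski's sextics from a cubic with three inflectional tangents is known; see \cite[\S6.8]{ACO}, and \cite{CK} for the Fermat cubic used here. The map to an elliptic curve and the use of a highly tangent line in the following proof are classical devices.

\begin{proof}[Proof of Lemma \ref{le:sextics}]
We have $f_i=Q_i(x^2,y^2,z^2)$, where
$$Q_1=(r+s+t)^3+rst,\qquad Q_2=(r+s+t)^3-(r+s)^3+(r+\omega s)^3.$$
The cubic $Q_2=0$ is a Fermat cubic, hence smooth. At a singular point of $Q_1=0$ we would have $rs=st=tr=-3(r+s+t)^2$, which forces $r=s=t=0$. So both cubics are smooth, and $C_i$ is smooth off the coordinate lines, where the squaring map is unramified.

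On each coordinate line, $Q_i$ restricts to the cube of a linear form $m$ with two nonzero coefficients. For the line $r=0$, say, write $Q_i=m^3+ru$. By smoothness $u\ne0$ at the point $r=m=0$. At each of its two preimages, $x\sqrt u$ and $m$ are local coordinates and $f_i=(x\sqrt u)^2+m^3$. Thus $C_i$ is six-cuspidal. It does not contain $[0:0:1]$, and
$$f_1(1,1,z)=(z^2+1)(z^4+5z^2+8),\qquad f_2(1,1,z)=(z^2+2)^3-9$$
have six distinct roots each. This proves the first assertion.

\smallskip
We next show that $h(C_1)>0$. The surface $M=\{f_1=1\}\subset\C^3$ is the sixfold cyclic cover of $\PP^2\setminus C_1$, with deck group generated by multiplication by $\zeta$. So $h(C_1)$ is the dimension of each of the two conjugate eigenspaces of $H^1(M,\C)$ with eigenvalues $\zeta^{\pm1}$. The functions $p=x^2+y^2+z^2$ and $q=xyz$ map $M$ to the elliptic curve $p^3+q^2=1$. The pull-back $\eta$ of the holomorphic differential $dp/q$ is closed, and it has eigenvalue $\zeta^{2-3}=\zeta^{-1}$. Take an irreducible algebraic curve in $M$ on which $p$ is not constant. On its smooth compact model $\eta$ extends to a nonzero holomorphic form, which has a nonzero period. So $\eta$ is not exact, and $h(C_1)>0$.

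\smallskip
Finally let $U=\PP^2\setminus C_2$. Since $f_2(\omega y,y,z)=(z^2-\omega y^2)^3$, the line $x=\omega y$ meets $C_2$ in just two points, each with multiplicity three. They lie off the coordinate lines, so they are smooth points of $C_2$. Choose disjoint neighborhoods $D'$ and $D''$ of them in each of which the complement of $C_2$ has fundamental group $\Z$, generated by a meridian.

A generic nearby line $\Lambda$ contains two discs, one in $D'$ and one in $D''$, each meeting $C_2$ in three points. So $\pi_1(\Lambda\setminus C_2)$ is generated by meridians with $\alpha_1\alpha_2\alpha_3\beta_1\beta_2\beta_3=1$, where the $\alpha_k$ follow a common path to the first disc and the $\beta_k$ a common path to the second. In $\pi_1(U)$ the $\alpha_k$ all become one element $\alpha$, and the $\beta_k$ one element $\beta$. By Zariski's theorem, $\pi_1(\Lambda\setminus C_2)\to\pi_1(U)$ is onto for a generic line $\Lambda$ \cite[Ch.~4]{D}. Hence $\pi_1(U)$ is generated by two meridians with $\alpha^3\beta^3=1$.

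A cocycle representing a class in $H^1(U,L)$ is an affine action of $\pi_1(U)$ on $\C$ whose linear part is the monodromy of $L$. The class vanishes exactly when the action has a fixed point. In any such action $\alpha$ and $\beta$ are rotations through $\pi/3$. Both fix the center of the half-turn $\alpha^3=\beta^{-3}$. Therefore $h(C_2)=0$.
\end{proof}

\end{document}
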